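\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Dd}{\mathcal D}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Kk}{\mathcal K}
\newcommand{\Tt}{\mathcal T}
\newcommand{\Dia}{\mathsf D}
\newcommand{\Ros}{\mathsf R}
\newcommand{\Pin}{\mathsf W}
\newcommand{\Lad}{\mathsf L}
\newcommand{\Sol}{\mathrm{Sol}}
\renewcommand{\phi}{\varphi}
\newcommand{\runin}[1]{\vspace{1mm}\noindent{\bf #1. }}

\begin{document}

\title{Decidability of timed systems\\ by excluded minors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A run of a timed system can be drawn as a graph whose edges join the timestamps that the system compares. We determine the classes of graphs on which such systems are decidable. Let $\Cc$ be a class definable in monadic second-order logic (MSO), for instance any minor-closed class. We prove that satisfiability of MSO with difference constraints along edges is decidable over $\Cc$ if, and only if, $\Cc$ excludes as a minor a member of each of three explicit families of planar graphs. The boundary is the same for dense and discrete time, and it coincides with semilinearity of all definable relations between discrete timestamps. This is a timed counterpart of Seese's theorem. It contains the known decidability results for timed register pushdown automata, and extends them to automata that can inspect the top of the stack without popping it.
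\end{abstract}

\section{Introduction}

\runin{Background}
Timed register automata~\cite{BL12} store timestamps and compare their differences with integers. Unlike timed automata~\cite{AD94}, they need not produce timestamps in increasing order, so a register may hold a deadline or a computed time. Clemente and Lasota~\cite{CL15} equipped them with a stack. They showed that time on the stack of dense-timed pushdown automata~\cite{AAS12} is redundant, and proposed \emph{timed register pushdown automata} (trPDA) as a more expressive model.

Decidability of trPDA depends on which timestamps a rule may compare. Non-emptiness is undecidable if a push can relate the new symbol to the old top of the stack, and decidable for the orbit-finite subclass~\cite{CL15}. The intermediate case of unrestricted push and pop rules was left open. Clemente, Lasota, Lazi\'c and Mazowiecki~\cite{CLLM17,CLLM19} proved it decidable, using one-dimensional branching vector addition systems. The broader proposal of~\cite{CL15} was to add time in the same way to other models of computation. This raises the question of which such extensions are decidable.

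Without time there is a general answer. Runs of machines with stacks, queues or threads form MSO-definable classes of graphs~\cite{MP11}. By the theorems of Courcelle and Seese~\cite{CE12,Seese91}, MSO satisfiability over such a class is decidable exactly when it has bounded tree-width, that is, when it excludes a planar minor~\cite{RS86}. Akshay, Gastin, Jug\'e and Krishna~\cite{AGJK19} extended the positive half to linearly ordered events with monotone timestamps, by expressing solvability of the timing constraints in a fragment of MSO. They also proved that, without the linear order, solvability is not MSO-definable. For general constraints bounded tree-width is not enough: the runs of the undecidable trPDA have bounded tree-width.

\runin{Timed graphs}
We consider graphs with a timestamp on every vertex, and MSO formulas that may compare the timestamps of adjacent vertices. A machine model determines a class of graphs, a machine determines a formula, and non-emptiness becomes satisfiability over the class.

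Three families of graphs lead to undecidability. \emph{Diamonds}, whose minors are the series-parallel graphs, support recursion that mixes addition and intersection of sets of time differences. The other two are made of ladders. A ladder can multiply a time difference by a constant, and \emph{rosettes} and \emph{pinwheels} are two ways of passing the result from one ladder to the next.

\runin{Contributions}
Our main result, Theorem~\ref{thm:main}, says that there is no other source of undecidability. If an MSO-definable class excludes one diamond, one rosette and one pinwheel as minors, then timed satisfiability over it is decidable. Otherwise it is undecidable. The same condition characterises the classes whose definable time relations are semilinear.

The trPDA with push and pop rules lie on the decidable side. They stay there if a rule may compare the state with the top of the stack at any moment (Corollary~\ref{cor:peek}), as a recursive procedure does with a local timer. To our knowledge this case was not known. The decidable side also includes classes with alternation, classes in which ladders define relations such as $x+y=2z$, and bounded nestings of these with pushdown recursion.

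The proof decomposes every graph that avoids the three families into boundedly many layers of four kinds, and shows that each kind preserves semilinearity. It uses the structure of graphs without long ladders, due to Huynh, Joret, Micek, Seweryn and Wollan~\cite{HJMSW22}. Our analysis of long ladders is related to those in~\cite{Ding17,FHJM21}. Pumping along a branch with decreasing values is an idea from branching vector addition systems~\cite{GHLT16,CLLM17}. We separate integer and fractional parts as in~\cite{AGJK19}, and we turn semilinearity into an algorithm by searching for inductive invariants, as in~\cite{Leroux10}.

\runin{Organization}
Sec.~\ref{sec:timed} states the theorem and applies it to trPDA. Sec.~\ref{sec:undec} proves undecidability. Sec.~\ref{sec:constraint} and Sec.~\ref{sec:recursion} treat the four kinds of layers, and Sec.~\ref{sec:dec} gives the decomposition and the algorithm. Two longer proofs are in the appendices.

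\section{Timed graphs}\label{sec:timed}

A \emph{timed graph} is a finite loopless directed graph, with labelled vertices and edges, together with a map $\tau$ from its vertices to $\Q$ (dense time) or $\Z$ (discrete time). MSO quantifies over vertices, edges, and sets of either. \emph{Timed MSO} has additional atoms
\[
\delta(u,v)\sim c, \qquad c\in\Z,\quad {\sim}\in\{<,=,>\},
\]
which hold if $u$ and $v$ are adjacent and $\tau(v)-\tau(u)\sim c$.

Let $\Cc$ be a class of simple undirected graphs. A timed graph is \emph{over $\Cc$} if its underlying simple graph is in $\Cc$. \emph{Timed satisfiability over $\Cc$} asks whether a given sentence holds in some timed graph over $\Cc$. The \emph{time relation} of a formula $\phi(v_1,\dots,v_k)$ is the set of tuples $(\tau(v_1),\dots,\tau(v_k))$ in its discrete-time models over $\Cc$. A subset of $\Z^k$ is \emph{semilinear} if it is definable in Presburger arithmetic.

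\subsection{The dichotomy}

The \emph{diamond} $\Dia_0$ is an edge, whose ends are its two terminals. The diamond $\Dia_{i+1}$ consists of two copies of $\Dia_i$, composed in series if $i$ is even and in parallel if $i$ is odd. Every series-parallel graph is a minor of a diamond.

The \emph{ladder} $\Lad_n$ consists of two paths $u_1\cdots u_n$ and $v_1\cdots v_n$, its \emph{rails}, and the \emph{rungs} $u_iv_i$. A \emph{wedge} is a ladder with one more vertex, its \emph{tip}, adjacent to $u_1$ and $v_1$. Its \emph{feet} are $u_n$ and $v_n$. Take vertices $o,a_0,\dots,a_n$, and attach for each $1\le i\le n$ a new wedge with $n$ rungs:
\begin{itemize}
\item in the \emph{rosette} $\Ros_n$, with tip $o$ and feet $a_{i-1},a_i$;
\item in the \emph{pinwheel} $\Pin_n$, with tip $a_{i-1}$ and feet $o,a_i$.
\end{itemize}
In each family, every graph is a minor of the next. Let $\Ee_n$ be the class of graphs with none of $\Dia_n,\Ros_n,\Pin_n$ as a minor.

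\begin{theorem}\label{thm:main}
For an MSO-definable class $\Cc$ the following are equivalent.
\begin{enumerate}
\item Timed satisfiability over $\Cc$ is decidable in dense time.
\item Timed satisfiability over $\Cc$ is decidable in discrete time.
\item Every time relation over $\Cc$ is semilinear.
\item $\Cc\subseteq\Ee_n$ for some $n$.
\end{enumerate}
Moreover, each of 1)--3) implies 4) for an arbitrary class $\Cc$.
\end{theorem}

Every minor-closed class is MSO-definable~\cite{RS04}, so the theorem classifies all of them. Often one excluded graph suffices. A \emph{theta graph} consists of three internally disjoint paths between two vertices.

\begin{corollary}\label{cor:theta}
Timed satisfiability is decidable over the graphs that exclude a fixed theta graph as a minor.
\end{corollary}
\begin{proof}
A theta graph is series-parallel. It is also a minor of any long ladder whose two ends are joined by an additional path. In a rosette or pinwheel, a neighbouring wedge provides such a path.
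\end{proof}

\subsection{Timed register pushdown automata}

A state or stack symbol of a trPDA is a label from a finite set with a tuple of rationals. The sets of states and symbols are orbit-finite, which means that the differences within a tuple are uniformly bounded~\cite{CL15}. Rules are given by Boolean combinations of constraints $x-y\sim c$ on the rationals involved, including those in the input letter. A \emph{push} or \emph{pop} rule involves the old state, the new state, and the symbol pushed or popped. We add \emph{peek} rules, which involve the two states and the top symbol, and leave the stack unchanged. The usual simulation of a peek by a pop and a push is unavailable, since pairs of a state and a symbol form an orbit-infinite set.

\begin{corollary}\label{cor:peek}
Non-emptiness of trPDA with push, pop and peek rules is decidable.
\end{corollary}
\begin{proof}
Let the automaton empty its stack before accepting, and remove input letters from the rules by quantifier elimination. The graph of a run has a vertex for each occurrence of a state and for each pushed symbol. Two vertices are adjacent if they take part in a common step.

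Draw the states on a line, and each symbol above the part of the run during which it is on the stack. This gives a plane graph in which all states are on the outer face and no two symbols are adjacent. Suppose it had as a minor the theta graph with three paths of length three. Since that graph has maximum degree three, it would contain a subdivision of it. One path would be enclosed by the other two, and its inner vertices would be adjacent symbols. Hence Corollary~\ref{cor:theta} applies.

It remains to describe runs in timed MSO. The timestamp of a vertex is the least integer part in its tuple, and its label records the other integer parts relative to this one. Each step is labelled by the order of the fractional parts involved. These orders can be realised together exactly when they form no cycle with a strict inequality, which is an MSO property. Given the labels, each rule is a Boolean combination of atoms $\delta(u,v)\sim c$. The stack discipline is definable from the order of the states.
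\end{proof}

If a push may also involve the old top symbol, then $N$ pushes followed by $N$ pops give a $3\times N$ grid minor. These grids have all pinwheels as minors (see Sec.~\ref{sec:dec}), in agreement with the undecidability result of~\cite{CL15}.

\section{Undecidability}\label{sec:undec}

Suppose that 4) fails. Then every member of one of the three families is a minor of a graph in $\Cc$. We show that 1)--3) fail.

Timed MSO can say that a given formula holds after deleting some vertices and edges, and contracting some edges whose ends have equal timestamps. We may therefore assume that $\Cc$ is minor-closed. Below we define sets of vertices, and sets of ordered pairs of adjacent vertices, as the least sets closed under some rules. Such sets are definable in timed MSO. All pairs in the rules are required to be adjacent.

\runin{Diamonds}
Consider a system of inclusions over sets of natural numbers, of the forms $X\supseteq\{c\}$, $X\supseteq Y\cap Z$ and $X\supseteq Y+Z$. The value of a variable in the least solution need not be semilinear~\cite{Jez08}, and its emptiness is undecidable~\cite{JO10}. Translate the three kinds of inclusions into
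\begin{align*}
\delta(u,v)=c &\ \Rightarrow\ E_X(u,v),\\
E_Y(u,v)\wedge E_Z(u,v)&\ \Rightarrow\ E_X(u,v),\\
E_Y(u,w)\wedge E_Z(w,v)&\ \Rightarrow\ E_X(u,v).
\end{align*}
In any timed graph, $E_X(u,v)$ implies $\tau(v)-\tau(u)\in X$. Conversely, induction on derivations shows that each element of $X$ arises in this way in a series-parallel graph with terminals $u,v$. Use parallel composition for $\cap$, and series composition with an added edge $uv$ for $+$. Thus the time relation of $E_X$ is $\{(z,z+x): z\in\Z,\ x\in X\}$, and $E_X$ is satisfiable in either time domain exactly when $X\ne\emptyset$.

\runin{Rosettes}
Consider a machine with one register. An instruction $I=(q,\alpha,\beta,q',\alpha',\beta')$ leads from state $q$ and value $\alpha t+\beta$ to state $q'$ and value $\alpha't+\beta'$, for any $t\in\N$. The machine starts in $(q_0,1)$. It can simulate two counters $i,j$ by the value $2^i3^j$. Hence reachability of a state is undecidable, and the set of values reachable in a state can be the set of powers of two.

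Let $o$ be a free variable. Define sets $V_q$ of vertices and $F_I$ of pairs by the rule $\delta(o,a)=1\Rightarrow V_{q_0}(a)$ and
\begin{align*}
\delta(o,u)=\beta\wedge\delta(o,v)=\beta'&\Rightarrow F_I(u,v),\\
F_I(u,v)\wedge\delta(u,u')=\alpha\wedge\delta(v,v')=\alpha'&\Rightarrow F_I(u',v'),\\
F_I(u,v)\wedge V_q(u)&\Rightarrow V_{q'}(v).
\end{align*}
Translate time so that $\tau(o)=0$. A pair in $F_I$ has timestamps $(\alpha t+\beta,\alpha't+\beta')$ for some $t\in\N$. So, in any timed graph, $V_q(a)$ implies that $(q,\tau(a))$ is reachable. Conversely, a run is represented by an edge $oa_0$ and a wedge with $t+1$ rungs for each step with parameter $t$. This graph is a minor of a rosette.

\runin{Pinwheels}
Replace the last three rules by
\begin{align*}
V_q(a)\wedge\delta(a,u)=-\beta\wedge\delta(a,v)=\beta'-\beta&\Rightarrow F_I(u,v),\\
F_I(u,v)\wedge\delta(u,u')=-\alpha\qquad\qquad\quad&\\
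{}\wedge\delta(v,v')=\alpha'-\alpha&\Rightarrow F_I(u',v'),\\
F_I(o,v)&\Rightarrow V_{q'}(v).
\end{align*}
Now $F_I(u,v)$ implies $\tau(u)=x-\alpha t-\beta$ and $\tau(v)-\tau(u)=\alpha't+\beta'$, for some $t\in\N$ and some reachable $(q,x)$. When $u=o$ this is a step of the machine. Conversely, each run is represented as before, this time on a minor of a pinwheel.

In both cases the formula $V_q(a)$ defines exactly the values reachable in $q$, so 1)--3) fail.

\section{Constraint graphs}\label{sec:constraint}

For the positive direction we move the constraints from the logic to the edge labels. A \emph{$k$-graph} is a finite hypergraph with labelled edges and a tuple of $k$ vertices, its \emph{terminals}, which need not be distinct. Edges of arity $0$ and $1$ are \emph{decorations}. Other edges are binary, unless stated otherwise, and graph-theoretic notions refer to binary edges. All our classes allow arbitrary labels, orientations and decorations.

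An \emph{interpretation} consists of a domain and a relation for each of finitely many labels. A \emph{solution} of a graph maps its vertices to the domain so that each edge satisfies the relation of its label. For a class $\Dd$ of $k$-graphs and an MSO sentence $\phi$, let $\Sol(\Dd,\phi)$ be the set of tuples of terminal values in solutions of graphs in $\Dd$ that satisfy $\phi$. We write $\Sol(\phi)$ when $\Dd$ is the class of all $k$-graphs.

An interpretation is \emph{standard} if its domain is $\Z$ and its relations are semilinear and invariant under translation. A \emph{parametric} interpretation is defined likewise, except that decorations are interpreted by arbitrary Presburger formulas with a common tuple $\bar p$ of parameters. In this case the value of $\bar p$ is appended to the tuples in $\Sol$.

A class $\Dd$ is \emph{good} if for every standard interpretation and every $\phi$ there is a semilinear set $S$ with
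\[
\Sol(\Dd,\phi)\subseteq S\subseteq\Sol(\phi).
\]
We may take $S$ invariant under translation. The class is \emph{very good} if such a semilinear $S$ exists for every parametric interpretation. We never need to compute $S$. Every class of $0$-graphs or $1$-graphs is good, since translation invariance makes $\Sol(\phi)$ trivial.

\subsection{Closure properties}

The \emph{$q$-type} of a graph is the set of MSO sentences of quantifier rank at most $q$ that it satisfies. There are finitely many $q$-types, and we treat each as a sentence. We use the standard composition properties of MSO~\cite{CE12}. Types are compatible with gluing along terminals, with forgetting terminals, and with ordered sums. If edges of a graph $H$ are replaced by graphs, then the $q$-type of the result is MSO-definable in $H$, once each replaced edge is labelled by the $q$-type of its replacement.

\begin{lemma}\label{lem:closure}
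\leavevmode
\begin{enumerate}
\item[(a)] Both notions are preserved by subclasses, finite unions, forgetting terminals, and deleting or contracting edges.
\item[(b)] If $\Dd$ and $\Dd'$ are good, then so is the class obtained from $\Dd$ by replacing any number of edges with graphs from $\Dd'$. The same holds for very good classes if only decorations are replaced.
\item[(c)] A very good class stays very good if one more vertex is made a terminal. It also stays very good if we add up to four vertices, binary edges incident with them, and edges of any arity among them.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Mark the edges to be deleted or contracted by new labels, interpreted as $\Z^2$ and as equality. The rest is immediate.

(b) For each type $\theta$ choose a semilinear set between $\Sol(\Dd',\theta)$ and $\Sol(\theta)$, and use it to interpret a new label $\theta$. Apply the assumption on $\Dd$ to the sentence saying that $\phi$ holds after replacement. For the upper inclusion, replace each edge labelled $\theta$ by a graph of type $\theta$ that realises the values at its ends.

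(c) Use a new parameter for the value of each vertex concerned. A terminal is marked by a decoration interpreted as equality with its parameter. Edges incident with added vertices become decorations, and the parameters of these vertices are projected away.
\end{proof}

\subsection{Graphs without long ladders}

A \emph{block} is a maximal connected subgraph without a cut vertex. Let $\Tt_0$ consist of the graphs with no vertices. Let $\Tt_{d+1}$ consist of the graphs in which every block $B$ has a vertex $v$ with $B-v\in\Tt_d$. These classes are closed under subgraphs.

\begin{theorem}[\cite{HJMSW22}]\label{thm:ladder}
For every $\ell$ there is $d$ such that all graphs without an $\Lad_\ell$ minor are in $\Tt_d$.
\end{theorem}

\begin{lemma}\label{lem:mso}
For all $d$, $k$ and $\phi$ there is an MSO formula that defines $\Sol(\Tt_d,\phi)$ in every interpretation, viewed as a relational structure.
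\end{lemma}
\begin{proof}
Terminals can be marked by decorations interpreted as singletons, so the case $k=0$ implies the others. We use induction on $d$. The case $d=0$ is trivial.

Let $\Tt_d^+$ consist of the graphs that are in $\Tt_d$ after deleting at most one vertex. Quantify the value of that vertex existentially and turn its edges into decorations. This proves the statement for $\Tt_d^+$.

A $0$-graph or $1$-graph is in $\Tt_{d+1}$ exactly when it is obtained from one in $\Tt_d^+$ by replacing decorations with smaller graphs from $\Tt_{d+1}$. Hence the sets $U_\theta=\Sol(\Tt_{d+1},\theta)$, for types $\theta$ of such graphs, are the least solution of inclusions
\[
U_\theta\supseteq\Sol(\Tt_d^+,\phi_\theta).
\]
Here a decoration labelled $\theta'$ is interpreted as $U_{\theta'}$, and $\phi_\theta$ says that the replacement yields type $\theta$. The right-hand sides are monotone and MSO-definable, and the unknowns have arity at most one. So the least solution is MSO-definable.
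\end{proof}

A \emph{pattern} is a subset of $\Z^k$ given by fixing the order of the coordinates, ties included, and requiring each gap between consecutive values to equal some $\gamma>0$ or to lie in some $\gamma+\mu\N$. By B\"uchi's theorem~\cite{Buchi62}, the relations MSO-definable in $(\Z,<)$ are the finite unions of patterns.

\begin{lemma}\label{lem:Td}
Under a standard interpretation, $\Sol(\Tt_d,\phi)$ is a finite union of patterns. Moreover, $\Tt_d$ is very good.
\end{lemma}
\begin{proof}
Standard relations of arity at most two are MSO-definable in $(\Z,<)$, so Lemma~\ref{lem:mso} gives the first statement. By quantifier elimination, a parametric decoration is a Boolean combination of comparisons and congruences among its vertex and finitely many Presburger-definable functions $f_i(\bar p)$. Treat the values $f_i(\bar p)$ as additional free variables, apply Lemma~\ref{lem:mso}, and substitute them back.
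\end{proof}

\subsection{Concatenations}

We write the terminals of a $4$-graph as $(a,b,a',b')$. \emph{Concatenation} identifies $a',b'$ of one graph with $a,b$ of the next.

\begin{lemma}\label{lem:concat}
The class of all finite concatenations of $4$-graphs from $\Tt_d$ is good.
\end{lemma}
\begin{proof}
Up to translation, four terminal values are determined by
\[
x=b-a,\quad x'=b'-a',\quad y=\min(a',b')-\min(a,b).
\]
In a pattern, $x$ and $x'$ have fixed signs. Increasing a gap by $\mu$ adds $0$ or $\mu$ to each of $|x|,|x'|$, and adds a constant to $y$. If it increases both $|x|$ and $|x'|$, then both minima are below the gap, and $y$ does not change.

A one-counter automaton can therefore turn $|x|$ into $|x'|$ according to a pattern, while emitting letters $\pm1$ whose sum is $y$. It subtracts a constant, and runs a loop for each gap that affects only $|x|$. It then tests the counter for divisibility by $\mu$ if a variable gap affects both numbers, and for zero otherwise. Finally it runs loops for the remaining gaps and adds a constant.

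Let the automaton repeat this for a guessed sequence of types $\theta$ and patterns of $\Sol(\Tt_d,\theta)$. It keeps in its state the current sign and the type of the concatenation so far. Let it also emit the initial and final counter values in unary. Parikh's theorem~\cite{Parikh66} shows that the resulting relation is semilinear.
\end{proof}

\section{Recursion on two terminals}\label{sec:recursion}

A \emph{network} is a $2$-graph, with distinct terminals $s,t$, in which every vertex and edge lies on an $s$--$t$ path. Thus it has no cut vertex once we add an edge $st$, called the \emph{root}. A network is a \emph{frame} if adding the root gives a triangle, three parallel edges, or a simple $3$-connected graph. By Tutte's decomposition~\cite{Tutte66}, every network with more than one edge is obtained from a frame by replacing its edges with smaller networks.

Let some edges of a frame be marked as \emph{holes}. A class of such frames \emph{generates} the networks obtained by filling all holes recursively with networks generated earlier. A \emph{side} of a frame is a vertex set that contains $s$ but not $t$, is connected, and has a connected complement. A frame is
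\begin{itemize}
\item \emph{alternating} if no $s$--$t$ path contains two holes;
\item \emph{additive} if at most one hole leaves each side.
\end{itemize}
The simplest examples are two holes in parallel, which intersect sets of differences, and two holes in series, which add them. The \emph{difference} of a solution $\tau$ of a $2$-graph is $\tau(t)-\tau(s)$.

\begin{lemma}\label{lem:alt}
The alternating frames in $\Tt_d$ generate a good class.
\end{lemma}
\begin{proof}
We first show that every alternating frame satisfies one of the following:
\begin{enumerate}
\item[(i)] all holes are incident with the same terminal;
\item[(ii)] there is exactly one hole;
\item[(iii)] there are two holes, and with the root they form an edge cut.
\end{enumerate}
Only $3$-connected frames need an argument. Consider the root and two holes, which lie on no common cycle. Suppose two of them are $xy$ and $yz$, and the third misses $y$. Deleting $y$ leaves a $2$-connected graph, which has an $x$--$z$ path through the third edge, a contradiction. So the three edges share a vertex or are pairwise disjoint. Three disjoint edges of a $3$-connected graph lie on a cycle unless they form an edge cut~\cite[Problem~6.67]{Lovasz}. If the root and holes $h_1,h_2$ form such a cut, there is no third hole $h_3$. Otherwise the root, $h_1$ and $h_3$ would also form a cut, and so would the symmetric difference $\{h_2,h_3\}$. If there is no such cut, then (i) or (ii) holds.

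Let $Y_\theta$ be the set of differences of graphs of type $\theta$ generated by all $2$-graphs of kind (i) in $\Tt_d$, and all those of kinds (ii) and (iii) that are in $\Tt_d$ after deleting the holes. The sets $Y_\theta$ are the least solution of a monotone system of inclusions. We show that its right-hand sides are MSO-definable in $(\Z,<,x\mapsto-x)$. Then so are the $Y_\theta$, and folding $\Z$ onto two copies of $\N$ shows that they are semilinear.

For (i), put the common terminal at $0$. Apply Lemma~\ref{lem:mso}, interpreting a hole of type $\theta$ by the pairs $(0,y)$ and $(-y,0)$ with $y\in Y_\theta$.

For (ii), deleting the hole leaves a $4$-graph. By the proof of Lemma~\ref{lem:concat}, the differences $x,x'$ of the frame and the hole range over finitely many sets with fixed signs. In each of them, $(|x|,|x'|)$ ranges over a linear set with periods among $(\mu,0),(0,\mu),(\mu,\mu)$. Such a relation is MSO-definable.

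For (iii), deleting the holes leaves two disjoint $3$-graphs. The three differences, read from the side of $s$ to the side of $t$, range over finitely many sets $\{\bar b-\bar a:\bar a\in A,\ \bar b\in B\}$ with $A,B$ patterns. Up to translation, increasing a gap of a triple changes one coordinate only. So each of these sets has a definition
\[
\exists z.\ x_1-z\in M_1\wedge x_2-z\in M_2\wedge x_3-z\in M_3
\]
with semilinear $M_i\subseteq\Z$. This is an MSO formula.
\end{proof}

Addition is not MSO-definable, so additive frames need another argument. Fix a standard interpretation, $d$, and a rank $q$. Let $X_\theta$ be the set of differences of \emph{all} $2$-graphs of $q$-type $\theta$. We label holes by $q$-types, and require the difference along a hole labelled $\theta$ to lie in $X_\theta$. A hole may be reversed, with the corresponding change of label. Nothing is assumed about the sets $X_\theta$.

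The next lemma is proved in Appendix~\ref{app:pump}. It says that a large difference can be increased by changing the difference of at most one hole, with a modulus $m$ that does not depend on the frame or on $\Delta$.

\begin{lemma}[Pumping Lemma]\label{lem:pump}
There are $m>0$ and $f:\N\to\N$ with the following property. Suppose an additive frame in $\Tt_d$ yields type $\theta$ when its holes are filled, and has a solution of difference $x\ge f(\Delta)$. Then one of the following holds.
\begin{enumerate}
\item[(A)] $x+\pi\N\subseteq X_\theta$ for a multiple $\pi$ of $m$ with $0<\pi\le f(\Delta)$.
\item[(B)] Some hole, possibly reversed, has a difference $y\ge\Delta$ and a label $\theta'$ such that, for all $z\in m\N$,
\[
y+z\in X_{\theta'}\ \text{ implies }\ x+z\in X_\theta.
\]
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:add}
The additive frames in $\Tt_d$ generate a good class.
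\end{lemma}
\begin{proof}
Let $N$ be $m$ times the number of $q$-types. Put $\Delta_0=1$ and $\Delta_{i+1}=\max(f(\Delta_i),\Delta_i+1)$. The \emph{height} of a positive integer $x$ is the largest $i\le N+2$ with $x\ge\Delta_i$.

Take a generated network of type $\theta$ with a solution of difference $x\ge\Delta_{N+2}$. We claim that $x+\pi\N\subseteq X_\theta$ for some $0<\pi\le\Delta_{N+2}$. Start at the outermost frame. At a frame whose difference has height $i\ge1$, apply Lemma~\ref{lem:pump} with $\Delta_{i-1}$, and in case (B) move into the hole. The implications in (B) compose, so the claim follows if we ever meet case (A).

Otherwise we reach height $0$. The height drops by at most one in each step. The first visits to heights $N+1,\dots,1$ therefore give $N+1$ nested networks with decreasing differences below $\Delta_{N+2}$. Two of them have the same type $\theta'$ and differences $y+\pi$ and $y$, where $\pi>0$ is a multiple of $m$. Composing (B) between them shows that $y+j\pi\in X_{\theta'}$ implies $y+(j+1)\pi\in X_{\theta'}$. Hence $y+\pi\N\subseteq X_{\theta'}$, and the claim follows again.

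Let $M=\Delta_{N+2}!$, and let $Y$ be the set of all such differences $x$ for type $\theta$. Then $Y+M\N\subseteq X_\theta$, and $Y+M\N$ is semilinear for any $Y\subseteq\N$. Large negative differences are handled by exchanging the terminals, and only finitely many differences remain.
\end{proof}

\section{Decidability}\label{sec:dec}

Fix $n\ge2$. The main task is to prove the following theorem.

\begin{theorem}\label{thm:good}
For every $k$, the $k$-graphs in $\Ee_n$ form a good class.
\end{theorem}

We use Menger's theorem in its augmenting form~\cite{Perfect68}. If there are three disjoint paths from a set $Q$ to a set $Y$, then they can be chosen so that their ends in $Y$ include those of any two given disjoint $Q$--$Y$ paths. The same holds for \emph{fans}, that is, paths from one vertex to $Y$ that are otherwise disjoint.

\subsection{Long ladders}

Let $\Lad_N^+$ be $\Lad_N$ with an extra vertex adjacent to a whole rail. It is a minor of the $3\times N$ grid. For $N=n^2+1$ it has $\Pin_n$ as a minor: take the extra vertex as $o$, and contract every $n$-th rung, starting with the first, to obtain $a_0,\dots,a_n$. So graphs in $\Ee_n$ exclude $\Lad^+_{n^2+1}$.

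A \emph{tripod} is a subdivision of $\Lad_{n+1}$ with three disjoint, possibly trivial, paths attached at three of the four ends of its rails. The far ends of these paths are its \emph{ends}. A tripod contracts to a wedge with $n$ rungs whose tip and feet are its ends.

A \emph{train} over a non-empty vertex set $P$ is a sequence of tripods, the $i$-th having ends $a_i,a_i',o_i$ and meeting $P$ exactly in $o_i$, together with paths from $a'_i$ to $a_{i+1}$ that avoid $P$. These paths may be trivial. Apart from the prescribed common ends, all parts are disjoint outside $P$.

\begin{lemma}\label{lem:train}
In a graph from $\Ee_n$, a train over $P$ has fewer than $3n|P|$ tripods.
\end{lemma}
\begin{proof}
Otherwise $n$ tripods have the same end $o$ in $P$, and agree on which of their three ends is the tip. Contract them to wedges, and contract a path from $a_i$ to $a_i'$ in each of the others. After contracting the connecting paths we get $\Ros_n$ if the tip is $o$, and $\Pin_n$ otherwise.
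\end{proof}

\begin{lemma}\label{lem:edge}
There is $n'$ such that adding an edge to a graph in $\Ee_n$ gives a graph in $\Ee_{n'}$.
\end{lemma}
\begin{proof}
If $G+e$ has a minor $F$, then $G$ has a minor obtained from $F$ by at most one edge deletion or one splitting of a vertex in two. If $F$ is a large diamond, one of two disjoint copies of $\Dia_n$ survives. If $F$ is a large rosette or pinwheel, each wedge contains a tripod that uses just one edge at $o$. Splitting $o$ then leaves a long train over its two halves. Any other change affects at most two consecutive wedges, and leaves a long train over $\{o\}$.
\end{proof}

A \emph{strip} of $G$ is a subgraph with four distinct \emph{corners}, two left and two right, such that only corners are incident with edges outside it. We require it to contain two disjoint paths from the left corners to the right ones, its \emph{rails}, and a path between the rails that avoids the corners. A \emph{chain} is a sequence of edge-disjoint strips in which the right corners of each are the left corners of the next, and no other vertices are shared. The union of a chain is a strip. We call it \emph{long} if the chain has at least $n+1$ members. A long strip contains a subdivision of $\Lad_{n+1}$ that avoids its corners. The next lemma is proved in Appendix~\ref{app:strip}.

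\begin{lemma}[Strip Lemma]\label{lem:strip}
For every $r$ there is $\ell$ such that every graph in $\Ee_n$ with an $\Lad_\ell$ minor contains a chain of $r$ strips.
\end{lemma}

A \emph{cell} is a $4$-graph with two disjoint paths from $\{a,b\}$ to $\{a',b'\}$. We call it \emph{$3$-connected} if adding edges $ab$ and $a'b'$ gives a simple $3$-connected graph.

\begin{lemma}\label{lem:cells}
There is $\ell$ such that, whenever a concatenation of cells is in $\Ee_n$, fewer than $6n$ of these cells are $3$-connected and have an $\Lad_\ell$ minor.
\end{lemma}
\begin{proof}
Take such a cell, and let $T$ be the cell with the added edges $e=ab$ and $e'=a'b'$. For large $\ell$, Lemma~\ref{lem:strip} gives a long strip $S$ that contains no terminal. Form $T'$ by deleting the edges and non-corner vertices of $S$, and adding a vertex $x$ adjacent to its corners. As $T$ is $3$-connected, $x$ has a fan of three paths to any set of at least three other vertices of $T'$.

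There is a cycle of $T'$ through $e$ and $e'$. Otherwise a single vertex would separate them, and since $T$ is $3$-connected this vertex would be $x$. One of $e,e'$ would then lie in a component of $T'-x$ with at most two corners, and these corners would separate $T$.

Deleting $e,e'$ splits the cycle into two arcs. We may assume that one contains $x$: otherwise two paths of a fan from $x$ end on the same arc, and we reroute that arc. Let $B$ be the other arc, and name the terminals so that it joins $b$ to $b'$. The arc through $x$ is a fan to $a$ and $a'$. Augment it to a fan to $\{a,a'\}\cup V(B)$. Its three paths leave $x$ through distinct corners. Hence the cell contains a tripod with ends $a$, $a'$ and a vertex of $B$, otherwise disjoint from $B$.

In every such cell choose $B$ and an $a$--$a'$ path in the tripod that avoids $B$. In the other cells choose any two disjoint paths. Together these form two disjoint paths through the concatenation. If there are $6n$ such cells, one of the two paths contains $3n$ of the arcs $B$. Contracting it gives a train that contradicts Lemma~\ref{lem:train}.
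\end{proof}

Fix this $\ell$ for the rest of the section.

\subsection{Three-connected graphs}

\begin{lemma}\label{lem:3conn}
For every $k\ge3$, the simple $3$-connected graphs in $\Ee_n$ with $k$ distinct terminals form a good class.
\end{lemma}
\begin{proof}
Let $G$ be such a graph, with set of terminals $P_0$. Every strip of $G$ is a concatenation of $3$-connected cells and cells with one edge. To see this, add an edge between its left corners and one between its right corners, and follow Tutte's decomposition from one added edge to the other. Any network branching off is a single edge, since $G$ is simple and $3$-connected.

Call a long strip \emph{tame} if it avoids $P_0$ and is a concatenation of cells without an $\Lad_\ell$ minor. Tame strips form a good class by Theorem~\ref{thm:ladder} and Lemma~\ref{lem:concat}.

A \emph{gadget} is a $4$-cycle, its \emph{square}, with a pendant edge, or \emph{leg}, at each vertex. Any two legs can be joined to the other two by disjoint paths in the square. A long strip contains a subdivision of a gadget whose legs end in its corners. Given a family of edge-disjoint tame strips, replace each by such a gadget. Choose the family so that the resulting graph $\widehat G$ has the fewest edges. It is a minor of $G$, and its squares are vertex-disjoint.

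\emph{Step 1: $\widehat G$ has no long ladder minor.} Otherwise Lemma~\ref{lem:strip} gives a very long chain in $\widehat G$. Keep every tenth pair of corners, staying ten strips away from the ends. Each kept pair divides the edges of the chain into left and right ones. We move these pairs off the squares.

Suppose that a square meets a kept pair, and that $j\le2$ of its legs are on the minority side. They are joined to legs on the other side by $j$ disjoint paths, so the square contains at least $j$ vertices of the pair. Move the whole gadget to the majority side. In the pair, the vertices of the square are replaced by the outer ends of those $j$ legs. At most two vertices now separate left from right, and each rail contains one of them. The change stays within three strips of the pair.

We obtain a very long chain with no corner in a square. Putting the tame strips back turns it into a chain in $G$. At most $2k$ of its strips contain a terminal. By Lemma~\ref{lem:cells}, fewer than $6n$ contain a cell with an $\Lad_\ell$ minor. So some $n+1$ consecutive strips have a tame union. This union has more than eight edges in $\widehat G$, and replacing it by one gadget contradicts minimality.

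By Theorem~\ref{thm:ladder}, $\widehat G\in\Tt_d$ for some $d$ that depends only on $n$ and $k$.

\emph{Step 2: few squares on a path of blocks.} Call a vertex set $P$ of $\widehat G$ \emph{admissible} if it contains $P_0$, and contains or avoids each square. Call a block of $\widehat G-P$ \emph{heavy} if it contains a square. We show that a path in the block forest of $\widehat G-P$ has at most $3n|P|+1$ heavy blocks.

Every square $Q$ has three disjoint paths to $P_0$. Indeed, $G$ has three disjoint paths from the corners of the corresponding strip to $P_0$. Route them through the other gadgets, and shortcut them so that each visits each square at most once. Two paths that share a square use all four legs, and can be reconnected disjointly.

Consider a heavy block, with a square $Q$, that is neither first nor last on the path. Let $a\neq a'$ be its two cut vertices on the path. The block contains two disjoint paths from $Q$ to $\{a,a'\}$. Augment them to three disjoint paths to $\{a,a'\}\cup P$. Outside $P$, they stay in the block and in the parts attached to it at vertices other than $a,a'$. So the paths for different blocks can meet outside $P$ only in a common cut vertex. Replace each chosen square by $\Lad_{n+1}$. The result is still a minor of $G$, and it contains a train over $P$ with one tripod for each block considered. Lemma~\ref{lem:train} gives the bound.

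\emph{Step 3: induction on $d$.} Put an edge of arity four on every square. Let $\Kk(j,r)$ be the class of graphs in $\Tt_j$ that consist of isolated vertices and blocks of $\widehat G-P$, with the $4$-ary edges of those blocks, for some $G$ and some admissible $P$ of size at most $r$. We prove by induction on $j$ that $\Kk(j,r)$ is very good for all $r$. The case $j=0$ is trivial.

A heavy block $B\in\Tt_j$ has a vertex $v$ with $B-v\in\Tt_{j-1}$. Let $V$ be the square containing $v$ if there is one, and $\{v\}$ otherwise. Then $B-V\in\Kk(j-1,r+4)$. So these heavy blocks form a very good class, by Lemma~\ref{lem:closure}(c). Graphs in $\Tt_j$ without $4$-ary edges form a very good class by Lemma~\ref{lem:Td}. Root each component of a graph in $\Kk(j,r)$. By Step~2, the graph is built from these two classes by boundedly many rounds of replacing decorations. Lemma~\ref{lem:closure}(b) completes the induction.

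We have $\widehat G-P_0\in\Kk(d,k)$, so the graphs $\widehat G$ form a very good class. We recover $G$ by replacing the $4$-ary edges with tame strips, deleting the edges of the squares, and contracting the legs. By Lemma~\ref{lem:closure}, the graphs $G$ form a good class.
\end{proof}

\subsection{Networks and arbitrary graphs}

\begin{lemma}\label{lem:networks}
The networks in $\Ee_n$ form a good class.
\end{lemma}
\begin{proof}
Decompose each network into frames. Call a frame \emph{wild} if it has an $\Lad_{2\ell}$ minor. Wild frames in $\Ee_n$ form a good class: add the root and a third terminal, and apply Lemmas~\ref{lem:edge} and~\ref{lem:3conn}. All other frames lie in some fixed $\Tt_d$.

For a decomposed network $G$, let $\alpha(G)$ be the largest number of wild frames on a branch. From each frame on a branch, delete the edge along which the branch continues. This gives cells whose concatenation is a minor of $G$. A wild frame gives a $3$-connected cell with an $\Lad_\ell$ minor, so $\alpha(G)<6n$ by Lemma~\ref{lem:cells}.

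Let $\beta(G)<n$ be the largest $i$ such that $\Dia_i$ is a minor of $G$ with the same terminals. Neither $\alpha$ nor $\beta$ increases when we pass to a subnetwork in the decomposition. We use induction on $\rho=\alpha+\beta$.

Call a network \emph{settled} if it is a single edge, or has a smaller value than $\rho$, or has value $\rho$ and a wild outermost frame. In the last case its proper subnetworks have smaller values. So settled networks form a good class, by induction and Lemma~\ref{lem:closure}(b).

Let $G$ have value $\rho$ and not be settled. Stop its decomposition at settled subnetworks. The remaining frames are in $\Tt_d$. Mark as holes their edges that lead to unsettled subnetworks. All these subnetworks have the same value $\beta$ as $G$.

If $\beta$ is even, an $s$--$t$ path through two holes of a frame would give $\Dia_{\beta+1}$, so all frames are alternating. If $\beta$ is odd and two holes left a side, contracting the side and its complement would give $\Dia_{\beta+1}$, so all frames are additive. Now apply Lemma~\ref{lem:alt} or~\ref{lem:add}, followed by Lemma~\ref{lem:closure}(b).
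\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:good}]
We may assume that the terminals are distinct. Add four new terminals and make all terminals pairwise adjacent. By Lemma~\ref{lem:edge} this only changes $n$, and by Lemma~\ref{lem:closure}(a) it can be undone. Consider the block containing this clique. By Tutte's decomposition, it is obtained from a simple $3$-connected minor containing all terminals, by replacing edges with networks. The rest of the graph is attached by replacing decorations with $0$-graphs and $1$-graphs. The theorem follows from Lemmas~\ref{lem:3conn}, \ref{lem:networks} and~\ref{lem:closure}(b).
\end{proof}

\subsection{The algorithm}

We complete the proof of Theorem~\ref{thm:main}. Let $\Cc\subseteq\Ee_n$ be MSO-definable, and consider a timed formula whose constants have absolute value less than $K$.

In discrete time, label each edge by its difference if this is in $[-K,K]$, and otherwise by the half-line that contains it. The timed atoms become tests on labels. Together with the definition of $\Cc$, this gives a standard interpretation and an MSO sentence $\phi$ such that $\Sol(\phi)$ is the time relation. All models of $\phi$ are in $\Ee_n$. So the two bounds in the definition of goodness coincide, and Theorem~\ref{thm:good} proves 3).

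In dense time, do the same for the integer parts. Also record on each edge how the fractional parts of its ends compare. This information determines the timed atoms. The comparisons can be realised exactly when they form no cycle with a strict inequality, which we add to $\phi$. Thus both 1) and 2) reduce to deciding whether some model of a sentence $\phi$ has a solution.

Positive instances are recognised by enumerating graphs and solutions. For negative instances, recall that $\Ee_n$ has bounded tree-width~\cite{RS86}. Its graphs are therefore built from single vertices and edges by gluing, renaming and forgetting terminals, with a bounded number of terminals, and through subgraphs only. Choose $q$ large enough to express $\phi$ and membership in $\Ee_n$. The $q$-types so generated, and the action of the operations on them, are computable~\cite{CE12}. Keep the types that imply membership in $\Ee_n$.

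An \emph{invariant} assigns a semilinear set $S_\theta$ to each kept type. We require these sets to contain the solutions of single vertices and edges, and to be closed under the operations whenever the resulting type is kept. The operations act on tuples by intersection, permutation and projection, so being an invariant is decidable in Presburger arithmetic.

Search for an invariant with $S_\theta=\emptyset$ for all types $\theta$ of $0$-graphs that imply $\phi$. If there is one, induction on the construction of graphs shows that the instance is negative. Conversely, if the instance is negative then the sets $\Sol(\theta)$ form such an invariant, since they are semilinear by Theorem~\ref{thm:good}. Hence one of the two searches terminates. This proves 1) and 2), and with Sec.~\ref{sec:undec} it proves Theorem~\ref{thm:main}.

\section{Conclusions and future work}

For timed systems that are restricted only by which pairs of timestamps they may compare, three families of minors determine decidability. To settle a new model of this kind it is enough to examine the graphs of its runs, as in Corollary~\ref{cor:peek}.

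Our algorithm comes with no complexity bound, and it does not compute the semilinear time relations. Bounds for particular models, such as trPDA with peek rules, remain to be found. Also, Theorem~\ref{thm:main} classifies restrictions on graphs. A restriction on timestamps, such as monotonicity along a linear order, gives decidability on further classes~\cite{AGJK19}. A classification that covers both kinds of restriction is a natural next goal.

\appendices

\section{Proof of the Pumping Lemma}\label{app:pump}

Let $H\in\Tt_d$ be an additive frame with a solution $\tau$, where $\tau(s)=0$ and $\tau(t)=x$. In this appendix, types of graphs with labelled holes have a fixed rank, large enough to determine the $q$-type obtained by filling the holes.

A \emph{piece} is a subgraph $J$ of $H$ with a tuple of terminals. These include every vertex of $J$ that is $s$ or $t$, or is incident with an edge outside $J$. Our pieces have at most $3d+4$ terminals.

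\subsection{Slopes}

An integer-valued function $\sigma$ on vertices is a \emph{slope} on $J$ if, for all $u,v$ joined by an edge of $J$,
\[
\sigma(u)<\sigma(v)\ \Rightarrow\ \tau(u)\le\sigma(u)\ \text{ and }\ \sigma(v)\le\tau(v).
\]
For instance, $\tau$ is a slope. To \emph{clamp} a number to an interval is to replace it by the nearest point of the interval. Clamping a slope gives a slope.

An interval $[g,h]$ is \emph{free} if no terminal has $g<\sigma<h$, and no hole of $J$ has ends $u,v$ with $\sigma(u)\le j<\sigma(v)$ for some $g\le j<h$.

\begin{claim}\label{cl:stretch}
There are $c$ and $m$, independent of $H$ and $\tau$, with the following property. Take a slope on a piece $J$, one or two free intervals $[g_i,h_i]$ of length at least $c$ with disjoint interiors, and numbers $z_i\in m\N$. Then some graph of the type of $J$ has a solution that gives each terminal $v$ the value $\tau(v)+\sum\{z_i:h_i\le\sigma(v)\}$.
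\end{claim}
\begin{proof}
Choose $K,\mu$ so that the set of differences of each binary label other than a hole label is $\mu$-periodic on $[K,\infty)$ and on $(-\infty,-K]$. Call $\sigma^{-1}(j)$ the $j$-th \emph{column}, and $\omega=\tau-\sigma$ the \emph{offset}.

Form a structure $\mathfrak A$ on the vertices of $J$, preordered by columns, with a dummy element in each column so that none is empty. It keeps the terminals, the decorations, the holes, and the edges inside columns. Unary predicates record $\omega$ modulo $\mu$, and $\omega$ clamped to $[-K,K]$. The \emph{value} of an element is its column number plus its offset.

Define an interpretation on the non-dummy elements. It contains the edges kept in $\mathfrak A$. For each binary label other than a hole label, it also contains the pairs in different columns whose values satisfy the label, provided that $\omega\le0$ in the lower column and $\omega\ge0$ in the higher one. The values of such a pair $u,v$ differ by the distance between their columns plus $|\omega(u)|+|\omega(v)|$. Hence the interpretation is MSO-definable in $\mathfrak A$.

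Since $\sigma$ is a slope, the identity is a solution of $J$ in this interpretation. By Lemma~\ref{lem:mso}, an MSO sentence true in $\mathfrak A$ says that some graph of the type of $J$ has a solution there which respects the terminals. The rank of this sentence is at most some $r$ independent of $H$ and $\tau$. Let $c$ exceed the number of $r$-types of such structures, and let $m=c!$.

At each boundary between columns in a free interval, $\mathfrak A$ is an ordered sum. Among any $c$ consecutive such boundaries, two have prefixes of equal $r$-type. The columns between them contain no terminal, and can be repeated without changing the $r$-type of $\mathfrak A$. Insert $z_i$ columns in this way in the $i$-th interval, giving copies the offsets of their originals. The sentence remains true, and all kept edges retain their differences. Composing the resulting solution with the new values proves the claim.
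\end{proof}

A function $\sigma:V(H)\to[g,h]$ is a \emph{clean slope} for $J$ if
\begin{itemize}
\item it is a slope on $J$;
\item the terminals of $J$ and the vertices outside $J$ have value $g$ or $h$;
\item $\{\sigma\le j\}$ is a side of $H$ for all $g\le j<h$.
\end{itemize}
Its \emph{width} is $h-g$. Terminals with value $h$ are \emph{high}, and vertices with $g<\sigma<h$ are \emph{inner}. Clamping to a subinterval of positive length preserves cleanness and the set of high terminals.

\begin{claim}\label{cl:clean}
Let $\sigma$ be a slope on $J$ with values in $[g,h]$, where $g<h$. Let $A^-\ni s$ and $A^+\ni t$ be disjoint connected vertex sets of $H$ that cover the terminals of $J$. Suppose $\sigma=g$ on $A^-\cap J$ and $\sigma=h$ on $A^+\cap J$. Then $J$ has a clean slope into $[g,h]$ that is $g$ on $A^-$ and $h$ on $A^+$.
\end{claim}
\begin{proof}
Each component of $H-J-A^--A^+$ is adjacent to $A^-$ or $A^+$. Add it to a set to which it is adjacent, and extend $\sigma$ accordingly.

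For $g\le j<h$, let $L_j$ be the component of $\{\sigma\le j\}$ containing $A^-$. Let $C_j$ be the complement of the component of $H-L_j$ containing $A^+$. The sets $C_j$ are increasing sides. Every edge leaving $C_j$ goes from $L_j$ to $\{\sigma>j\}$. If it belongs to $J$, it therefore goes from $\tau\le j$ to $\tau>j$. Map each vertex to the least $j$ such that it lies in $C_j$, and to $h$ if there is none.
\end{proof}

\begin{claim}\label{cl:spine}
For every clean slope $\sigma$, there is an $s$--$t$ path through all holes of $H$ along which $\sigma$ does not decrease.
\end{claim}
\begin{proof}
Extend the sides $\{\sigma\le j\}$ to a maximal chain of sides. It begins with $\{s\}$ and ends with $V(H)-\{t\}$. We show that consecutive members $C\subset C'$ differ by one vertex. Among the neighbours of $C$ in $C'-C$, take $v$ farthest from $V(H)-C'$ in the graph $H-C$. Suppose a component of $H-C-v$ missed $V(H)-C'$. Since $v$ is not a cut vertex of $H+st$, that component would contain a neighbour of $C$ farther away than $v$. So $C\cup\{v\}$ is a side, and equals $C'$.

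The chain thus orders the vertices so that $\sigma$ does not decrease, each vertex but $s$ has an earlier neighbour, and each vertex but $t$ has a later one. This is an $st$-numbering~\cite{LEC67}. Direct the edges from earlier to later vertices. Given two holes, the vertices that can reach one of their tails form a side. By additivity this side contains the head of one of them, which therefore reaches the tail of the other. Hence all holes lie on one directed path, and it extends to an $s$--$t$ path.
\end{proof}

\subsection{Lifting a piece}

Given a clean slope, say that $J$ \emph{lifts by $z$} if some graph of its type has a solution that agrees with $\tau+z$ on the high terminals and with $\tau$ on the other terminals. The \emph{core} of $J$ is the union of all paths in $J$, possibly trivial, that avoid the terminals and connect inner ends of holes. Fix $\Delta$.

\begin{claim}\label{cl:lift}
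For each $e\le d$ there is $w_e$, independent of $H$ and $\tau$, with the following property. Let $J$ be a piece with at most $2+3(d-e)$ terminals, a clean slope of width at least $w_e$, and core in $\Tt_e$. Then one of the following holds.
\begin{enumerate}
\item[(A)] $J$ lifts by all elements of $\pi\N$, for a multiple $\pi$ of $m$ with $0<\pi\le w_e$.
\item[(B)] Some hole, possibly reversed, has difference $y\ge\Delta$, and $J$ lifts by every $z\in m\N$ such that the label of this hole allows $y+z$.
\end{enumerate}
\end{claim}

The Pumping Lemma follows with $f(\Delta)=w_d$. Indeed, take $J=H$, clamp $\tau$ to $[0,x]$, and apply Claim~\ref{cl:clean} with $A^-=\{s\}$ and $A^+=\{t\}$.

\begin{proof}
We use induction on $e$.

\emph{Base case.} Let $w_0=\max(c,m,\Delta)$. The core is empty, so no hole has an inner end. By additivity, at most one hole joins $\{\sigma=g\}$ to $\{\sigma=h\}$. If $J$ has no such hole, Claim~\ref{cl:stretch} gives (A). Otherwise the difference of this hole is at least $h-g\ge\Delta$. Delete it and make its ends terminals. Claim~\ref{cl:stretch} then gives (B).

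\emph{Splitting the piece.} Let $e>0$ and $w=2w_{e-1}$, so that $w\ge c$. We take $w_e\geq w$ large enough for the counting in Case~2 below, and clamp $\sigma$ to width exactly $w_e$. If some subinterval of length $w_0$ has no end of a hole strictly inside it, the base case applies. Assume there is no such subinterval.

Let $P$ be the set of terminals and $Z$ the path from Claim~\ref{cl:spine}. The part of $Z$ from the first inner end of a hole to the last one lies in $J-P$. Let $B_1,\dots,B_r$ be the blocks of $J-P$ whose edges it uses, and let it cross $B_i$ from $a_{i-1}$ to $a_i$. Each $B_i$ is contained in the core, so $B_i\in\Tt_e$.

Clamp $\sigma$ to $[\sigma(a_0),\sigma(a_r)]$, and call this interval $[g,h]$ from now on. Its length is at least $w_e-2w_0$. Every hole outside $Z[a_0,a_r]$ now has both ends at $g$ or both at $h$.

Partition the edges of $J$ into pieces $J_i\supseteq B_i$ with terminals $P,a_{i-1},a_i$. This is possible because, after deleting the edges of $B_1,\dots,B_r$, each component of $J-P$ contains at most one vertex of these blocks. For $i<i'$ let $J_{i,i'}=J_{i+1}\cup\dots\cup J_{i'}$, with terminals $P,a_i,a_{i'}$. Since $\sigma$ is monotone along $Z$,
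\begin{equation}\label{eq:free}
[g,\sigma(a_i)]\ \text{ and }\ [\sigma(a_{i'}),h]\ \text{ are free in } J_{i,i'}.
\end{equation}

For $g\le j<h$ define $\sigma_j$ as follows. It agrees with $\sigma$ on vertices that are not inner. For an inner vertex $v$, it is $\tau(v)$ clamped to $[g,j]$ if $\sigma(v)\le j$, and to $[j+1,h]$ otherwise.

Each $\sigma_j$ is a slope on $J$. To see this, consider the four classes $\sigma=g$, $g<\sigma\le j$, $j<\sigma<h$ and $\sigma=h$, across which $\sigma_j$ does not decrease. Within a class, $\sigma_j$ is a clamping of $\tau$. An edge from $u$ to a vertex $v$ in a later class has $\tau(u)\le\sigma(u)$ and $\tau(v)\ge\sigma(v)$. So clamping can only raise $\tau(u)$ and lower $\tau(v)$, as required.

Call an index $i$ \emph{central} if $\sigma(a_{i-1})\le h-c$ and $\sigma(a_i)\ge g+c$.

\emph{Case 1: for some central $i$, one of the slopes $\sigma,\sigma_j$ increases by at least $w$ from $a_{i-1}$ to $a_i$.} Restrict that slope to $J_i$, and clamp it between its values at these two vertices. Apply Claim~\ref{cl:clean} with
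\[
A^-=\{\sigma=g\}\cup Z[s,a_{i-1}],\quad A^+=\{\sigma=h\}\cup Z[a_i,t].
\]
This gives a clean slope for $J_i$ of width at least $w$. Its inner vertices are inner for $\sigma$, so its inner ends of holes lie in $B_i$.

Choose $v$ with $B_i-v\in\Tt_{e-1}$. Clamp the new slope to a subinterval of length $w_{e-1}$ in which $v$ is not inner, and make $v$ a terminal. A path in $J-P$ between vertices of $B_i$ stays in $B_i$. Hence the new core is contained in $B_i-v$, and by induction $J_i$ satisfies (A) or (B).

Whenever $J_i$ lifts by $z\in m\N$, so does $J$. Indeed, by~\eqref{eq:free} and Claim~\ref{cl:stretch}, we can raise the high terminals of $P$ by $z$ in $J_{0,i-1}$, and raise them together with $a_i$ and $a_r$ in $J_{i,r}$. Gluing these graphs to the lifted $J_i$ preserves the type of $J$. (For $i=1$ or $i=r$, the corresponding part is absent.)

\emph{Case 2: there is no such index.} Then the values $\sigma(a_i)$ meet every subinterval of $[g+c,h-c]$ of length $w$. Let $j$ be one of these values, with $g+w<j<h-w$. We show that
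\begin{equation}\label{eq:near}
\sigma(a_i)=j\ \text{ and }\ |\tau(a_i)-j|<w\quad\text{for some } i.
\end{equation}
Put $b_i=\sigma_g(a_i)$, and consider the consecutive indices with $\sigma(a_i)=j$. All steps into, between and out of them are central. At the first index, $\sigma_{j-1}(a_{i-1})<j$ and $\sigma_{j-1}(a_i)\ge b_i$, so $b_i<j+w$. At the last, $\sigma_j(a_i)\le b_i$ and $\sigma_j(a_{i+1})>j$, so $b_i>j-w$. In between, $b_i$ increases by less than $w$ in each step. So the first of these indices with $b_i>j-w$ has $|b_i-j|<w$. Then $g+1<b_i<h$, hence $b_i=\tau(a_i)$. This proves~\eqref{eq:near}.

If $w_e$ is large, we obtain as many indices satisfying~\eqref{eq:near} as we wish, with values $j$ at least $2w$ apart. Along them $\tau(a_i)$ increases strictly and stays in $[g,h]$. Choose two of them, $i<i'$, such that $J_{0,i}$ and $J_{0,i'}$ have the same type and $\pi=\tau(a_{i'})-\tau(a_i)$ is a multiple of $m$. Then $0<\pi\le w_e$.

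Let $z=k\pi$. By~\eqref{eq:free} and Claim~\ref{cl:stretch}, for each $0\le l\le k$ there is a graph of the type of $J_{i,i'}$, with a solution in which $a_i,a_{i'}$ are raised by $l\pi$ and the high terminals of $P$ are raised by $z$. These $k+1$ solutions fit together in sequence. Raise $J_{0,i}$ and $J_{i',r}$ as in Case~1, and attach them at the two ends. By the choice of $i$ and $i'$, the result has the type of $J$. Thus (A) holds.
\end{proof}

\section{Proof of the Strip Lemma}\label{app:strip}

Let $G\in\Ee_n$ and $N=n^2+1$. Then $G$ has no $\Lad_N^+$ minor, and its tree-width is less than some $w$ that depends only on $n$~\cite{RS86}. Since ladders have maximum degree three, $G$ contains a subdivision $L$ of $\Lad_\ell$.

Partition $V(L)$ into connected \emph{slices}. The $i$-th consists of the $i$-th rung and the rail vertices between it and the next rung. A \emph{jump} is a pair $i<j$ whose slices are joined by a path with no edge and no inner vertex in $L$.

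\runin{Few jumps}
For each $i$, fewer than $2N$ indices greater than $i$ have a jump to an index at most $i$. Otherwise, contract the first $i$ slices and the adjacent components of $G-V(L)$ to one vertex. Contract each later slice to a rung. The new vertex has $N$ neighbours on one rail, which gives $\Lad_N^+$. By symmetry, fewer than $4N^2$ jumps pass over the gap between two consecutive slices.

\runin{Local jumps}
Let $M$ be large, and take $\ell=M^{4N^2+1}$. Divide the indices into $M$ equal intervals. Suppose a jump starts in an interval other than the first or last, and its other end is in neither the same nor an adjacent interval. Then it passes over a whole interval. Move into that interval and divide it again.

The jumps found in successive rounds are distinct, since each has an end in an interval that the earlier ones pass over. They all pass over the final interval. So the process stops in fewer than $4N^2$ rounds.

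For each of the final $M$ intervals, take the union of its slices. Assign each component of $G-V(L)$ adjacent to one of the middle $M-2$ unions to the first union to which it is adjacent. Call the resulting sets \emph{groups}. They are disjoint and connected, and each middle group has neighbours only in the two adjacent groups.

\runin{Disjoint paths}
A \emph{stretch} is a sequence of consecutive middle groups. Let $\kappa(I)$ be the largest number of disjoint paths within a stretch $I$ from its first group to its last. The rails give $\kappa(I)\ge2$, and $\kappa$ does not decrease on passing to a substretch. If $I$ has more than $w$ groups, then $\kappa(I)\le w$. Otherwise the unions of one path and one group would form a bramble of order greater than $w$, which forces tree-width at least $w$~\cite{ST93}.

Let $M'$ be large, and $M$ large in terms of $M'$. Divide a stretch into $M'$ equal parts, and pass to a part with larger $\kappa$ for as long as possible. After at most $w$ rounds we have a stretch $I$ whose parts $I_1,\dots,I_{M'}$ all satisfy $\kappa(I_j)=\kappa(I)=\kappa$.

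Suppose $\kappa\ge3$, and take $\kappa$ disjoint paths across $I$. No path visits a group after $I_j$ and later one before $I_j$. If it did, it would cross $I_j$ three times, giving $\kappa(I_j)\ge\kappa+2$. So every path visits the even-numbered parts in order.

Keep three of the paths, and choose a group in each even-numbered part. The group is connected and meets all three paths. Hence within it some path is linked to each of the other two, by links whose inner vertices avoid all three. For large $M'$, the same path plays this role in $2N$ groups. Use in these groups, alternately, a link to the second path and a link to the third. Contracting the third path gives $\Lad_N^+$, a contradiction.

Therefore $\kappa=2$. By Menger's theorem, two vertices separate the first group of $I_j$ from its last within $I_j$, for each $j$. Each rail contains exactly one of them. Consider the parts of $G$ between the separators in $I_1,I_3,I_5,\dots$. Each is attached to the rest of $G$ only through its two separators, and contains a rung that avoids them. These parts form a chain of strips, with at least $r$ members if $M'>2r$. \qed

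\end{document}
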